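# Sharp asymptotics and exact values for the linear polarization constants of $\ell_p^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear polarization constant of real or complex $\ell_p^d$ is asymptotic to that of $\ell_2^d$, uniformly in $2\le p\le\infty$. This removes the logarithmic gap in a theorem of Carando, Pinasco and Rodríguez and identifies the leading constant. Over $\mathbb C$ we find the exact value for $p=\infty$ in every dimension, and for each $p>2$ in all large dimensions. For $p<2$ we show that the leading constant exists, and that it is $4/\pi$ for real $\ell_1^d$. We also determine the $n$th root of the $n$th constant, up to absolute factors, for all $n,d,p$.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. Let $c_n(X)$ be the least constant such that
$$\|\psi_1\|\cdots\|\psi_n\|\le c_n(X)\sup_{\|x\|\le1}|\psi_1(x)\cdots\psi_n(x)|\qquad(\psi_j\in X^*).$$
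The *linear polarization constant* is $c(X)=\lim_n c_n(X)^{1/n}$. The limit exists by [RS]. Throughout, $1/p+1/q=1$, $\gamma$ is Euler's constant, and
$$h_{\mathbb C}=e^{\gamma/2},\qquad h_{\mathbb R}=\sqrt2\,e^{\gamma/2}.$$

### Previous results

García-Vázquez and Villa [GV] and Pappas and Révész [PR] computed $c(\ell_2^d(\mathbb K))$, which is asymptotic to $h_{\mathbb K}\sqrt d$. Révész and Sarantopoulos [RS] proved $c(\ell_1^d(\mathbb C))=d$. In the other cases, the best general estimates I know are those of Carando, Pinasco and Rodríguez [CPR]:
$$c(\ell_p^d)\asymp_p d^{1/\min(p,2)}\quad(p<\infty),\qquad \sqrt d\lesssim c(\ell_\infty^d)\lesssim\sqrt{d\log d}.$$
They also give the explicit bounds $c(\ell_p^d)\ge d^{1/p}$ and $c(\ell_\infty^d(\mathbb C))\ge\sqrt d$.

For $n\le d$ one has $c_n(\ell_2^d)=n^{n/2}$. This is due to Arias-de-Reyna [A] over $\mathbb C$, and was proved over $\mathbb R$ in 2026 by Martínez and Ortega-Moreno [MO]. See [GOP] for a weighted version and an application to $p\le2$. Comparison with Hilbert space gives $c_n(\ell_p^d(\mathbb C))^{1/n}\le n^{\max(1/p,1/q)}$; see [RS].

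### New results

**Theorem A.** For both scalar fields,
$$\lim_{d\to\infty}\ \sup_{2\le p\le\infty}\left|\frac{c(\ell_p^d(\mathbb K))}{\sqrt d}-h_{\mathbb K}\right|=0.$$

Let $M_d=\exp\int_{\mathbb T^d}\log|z_1+\dots+z_d|$ be the Mahler measure of $z_1+\dots+z_d$.

**Theorem B.** There is an absolute constant $D_0$ such that
$$c(\ell_p^d(\mathbb C))=\frac d{M_d}$$
in each of the following cases:

1. $p=\infty$ and $d$ is arbitrary;
2. $p>2$ and $d^{1/2-1/p}\ge D_0$.

In particular, $c(\ell_p^d(\mathbb C))=e^{\gamma/2}\sqrt d+O(d^{-1/2})$ for each fixed $p>2$.

For example, Smyth's evaluations of $M_3$ and $M_4$ [S] give
$$c(\ell_\infty^3(\mathbb C))=3e^{-\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})}=2.171\ldots,\qquad c(\ell_\infty^4(\mathbb C))=4e^{-\frac{7\zeta(3)}{2\pi^2}}=2.611\ldots$$

For the range $1\le p\le2$, put $A_1=B_1=1$ and, for $p>1$,
$$A_p=\exp\Big(\frac1q\int_0^1\log(1+t^{q/p})\,dt\Big),\qquad B_p=\Gamma(p)^{1/p}e^{\gamma/q}.$$
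Put $\sigma_p=1$ over $\mathbb C$, and $\sigma_p=\big(\frac1\pi\int_0^\pi|2\cos\theta|^p\,d\theta\big)^{1/p}$ over $\mathbb R$.

**Theorem C.** For $1\le p\le2$, the limit $\kappa_p(\mathbb K)=\lim_d c(\ell_p^d(\mathbb K))/d^{1/p}$ exists and satisfies
$$\sigma_pA_p\le\kappa_p(\mathbb K)\le\sigma_pB_p.$$
The ratio $B_p/A_p$ increases from $1$ to $\frac12e^{(1+\gamma)/2}<1.101$. Moreover, for every $d$,
$$\frac4\pi d-\frac25\le c(\ell_1^d(\mathbb R))\le\frac4\pi d.$$

**Theorem D.** For all $n,d\ge1$ and $1\le p\le\infty$, with $r=\min(p,2)$,
$$\tfrac12\min(n,d)^{1/r}\le c_n(\ell_p^d(\mathbb K))^{1/n}\le C_{\mathbb K}\min(n,d)^{1/r},$$
where $C_{\mathbb C}=\sqrt e$ and $C_{\mathbb R}=2\sqrt e$.

For instance, $c_n(\ell_\infty^d(\mathbb C))\le(en)^{n/2}$ for all $d$, whereas comparison with Hilbert space gives $n^n$. I do not determine the exact value of $\kappa_p$ for $1<p<2$.

## 2. Preliminaries

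The first lemma is a form of [CPR, Theorem 1.2], without its admissibility assumption.

**Lemma 1.** Let $\dim X<\infty$ and $\alpha\in\mathbb R$. Let $Z\in X$ and $\Psi\in X^*$ be random, with $\log\|Z\|$ and $\log\|\Psi\|$ integrable.

(a) If $\mathbb E\log|\psi(Z)|\ge\log\|\psi\|-\alpha$ for all $\psi\ne0$, then $\frac1n\log c_n(X)\le\alpha+\mathbb E\log\|Z\|$ for every $n$.

(b) If $\mathbb E\log|\Psi(x)|\le\log\|x\|-\alpha$ for all $x\ne0$, then $\log c(X)\ge\alpha+\mathbb E\log\|\Psi\|$.

*Proof.* For (a), take expectations in $\sum_j\log|\psi_j(Z)|\le\log\|\prod_j\psi_j\|+n\log\|Z\|$.

For (b), normalize $\Psi$ and adjust $\alpha$, so that $\|\Psi\|=1$. Choose unit functionals $\psi_1,\psi_2,\dots$ whose empirical measures converge weakly to the law of $\Psi$. Almost every independent sample has this property. Let $\psi_1\cdots\psi_n$ attain its norm at the unit vector $x_n$. For every $T$,
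$$-\frac1n\log c_n(X)\le\frac1n\sum_{j\le n}\max(\log|\psi_j(x_n)|,-T).$$
Pass to a subsequence with $x_n\to x$. The truncated kernel is uniformly continuous on the product of the unit spheres, so $-\log c(X)\le\mathbb E\max(\log|\Psi(x)|,-T)$. Let $T\to\infty$. ∎

We write $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ for independent variables uniform on the complex unit circle. Jensen's formula says
$$\mathbb E\log|z+w\varepsilon|=\log\max(|z|,|w|).\tag{1}$$
For $a\in\mathbb C^d\setminus\{0\}$ put $m(a)=\mathbb E\log|\sum_j a_j\varepsilon_j|$. Applying (1) in one variable at a time shows that $m$ depends only on the $|a_j|$, is nondecreasing in each of them, is continuous, and satisfies $m(a)\ge\log\|a\|_\infty$.

We write $g,g_1,g_2,\dots$ for independent standard Gaussian variables in $\mathbb K$, with $\mathbb E|g|^2=1$. Then
$$\ell:=\mathbb E\log|g|=-\log h_{\mathbb K}.$$

## 3. Proof of Theorem A

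For $p\ge2$ put $D=d^{1/2-1/p}=d^{1/q-1/2}$. The normalized norms $N_s(a)=d^{1/2-1/s}\|a\|_s$ are nondecreasing in $s$, so
$$D^{-1}\|a\|_q=N_q(a)\le\|a\|_2\le N_p(a)=D\|a\|_p.\tag{2}$$

Over $\mathbb C$, let $\xi=\varepsilon$ and $\lambda=1$. Over $\mathbb R$, fix $\lambda>1$ and let $\xi$ be uniform on $\{t:t_0\le|t|\le\lambda t_0\}$, where $t_0$ is chosen so that $\mathbb E\xi^2=1$. In both cases $\lambda^{-1}\le|\xi|\le\lambda$. For independent copies $\xi_j$, put
$$S_a=\sum_ja_j\xi_j,\qquad L(a)=\mathbb E\log|S_a|.$$
Thus $L=m$ over $\mathbb C$.

The characteristic function of $\xi$ has the form $\varphi(|t|)$, where $\varphi$ is the Bessel function $J_0$ in the complex case. The quantity $1-|\varphi(t)|$ is comparable to $t^2$ near $0$ and is positive for $t>0$. Also $\varphi(t)=O(t^{-1/2})$ at infinity. Hence $|\varphi(t)|\le(1+\delta t^2)^{-1/4}$ for some $\delta>0$. By Bernoulli's inequality,
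$$\prod_j\big|\varphi(\sqrt{b_js})\big|\le(1+\delta s/16)^{-4\sum_jb_j}\qquad(0\le b_j\le1/16,\ s\ge0).\tag{3}$$

**Lemma 2.** The variables $\log|S_a|$, for $\|a\|_2=1$ and all $d$, are uniformly integrable.

*Proof.* Since $\mathbb E|S_a|^2=1$, it suffices to prove $\mathbb P(|S_a|\le t)\le Ct$ for $0<t\le1$, with $C$ independent of $a$ and $d$. If $\|a\|_\infty\le1/4$, then (3) and Fourier inversion give a uniform bound on the density of $S_a$. If some $|a_j|>1/4$, condition on the other variables and use $\sup_z\mathbb P(|z+\xi|\le4t)\le Ct$. ∎

**Lemma 3.** Consider a sequence of triples $(d,p,a)$ with $p\ge2$, $D\to\infty$, $a\in\mathbb K^d$ and $\|a\|_2=1$. Along some subsequence, one of the following holds:

- (I) $\|a\|_\infty\to0$ and $L(a)\to\ell$;
- (II) $L(a)-\log N_p(a)\to-\infty$ and $\liminf\,[L(a)-\log N_q(a)]>\ell$.

*Proof.* By symmetry assume $a_1\ge a_2\ge\dots\ge0$, and extend $a$ by zeros. Pass to a subsequence on which $a_j\to\alpha_j$ for each $j$. Put $v=(1-\sum_j\alpha_j^2)^{1/2}$.

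Let $J\to\infty$ so slowly that $\sum_{j\le J}(a_j-\alpha_j)^2\to0$. The coefficients with $j>J$ are at most $J^{-1/2}$, and the sum of their squares tends to $v^2$. By Lindeberg's central limit theorem, $S_a$ converges in law to $vg+Y$, where $Y=\sum_j\alpha_j\xi_j$ is independent of $g$. By Lemma 2,
$$L(a)\to L_*:=\mathbb E\log|vg+Y|\in\mathbb R.$$
If $\alpha_1=0$, this is (I).

Suppose $\alpha_1>0$. Then $N_p(a)\ge Da_1\to\infty$, which gives the first part of (II). For each fixed $J$, the triangle inequality and (2) give
$$N_q(a)\le\frac JD+\Big(1-\sum_{j\le J}a_j^2\Big)^{1/2}.$$
Hence $\limsup N_q(a)\le v$. If $v=0$, the second part of (II) follows.

Let $v>0$. The Gaussian density is strictly radially decreasing, so $\mathbb P(|vg+z|\le t)<\mathbb P(|vg|\le t)$ for $z\ne0$ and $t>0$. Since $Y$ has positive variance, it follows that $L_*>\log v+\ell$. This again gives (II). ∎

Let $u_d=d^{-1/2}(1,\dots,1)$. Since $N_p(u_d)=N_q(u_d)=1$, alternative (II) cannot hold for these vectors. Therefore
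$$L(u_d)\to\ell.\tag{4}$$

*Proof of Theorem A.* It suffices to treat sequences $(d,p)$ with $d\to\infty$ along which $D$ either tends to infinity or stays bounded.

Suppose $D\to\infty$. Either alternative of Lemma 3 gives $\limsup[L(a)-\log N_p(a)]\le\ell\le\liminf[L(a)-\log N_q(a)]$. The vectors in that lemma are arbitrary, so by homogeneity,
$$\log\|a\|_q-\log(Dh_{\mathbb K})-o(1)\le L(a)\le\log\|a\|_p-\log(h_{\mathbb K}/D)+o(1)$$
uniformly in $a\ne0$. Apply Lemma 1 with $Z=\Psi=(\xi_1,\dots,\xi_d)$. Since $Dd^{1/p}=d^{1/q}/D=\sqrt d$, we get
$$(1-o(1))\lambda^{-1}h_{\mathbb K}\sqrt d\le c(\ell_p^d)\le(1+o(1))\lambda h_{\mathbb K}\sqrt d.$$
In the real case $\lambda>1$ was arbitrary, so the claim follows.

Suppose $D$ is bounded, so that $p\to2$. Let $G=(g_1,\dots,g_d)$. We have $\mathbb E\log|\sum a_jg_j|=\log\|a\|_2+\ell$, so (2) and Lemma 1 give
$$\mathbb E\log N_q(G)\le\log\big(c(\ell_p^d)/h_{\mathbb K}\big)\le\mathbb E\log N_p(G).$$
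By Jensen's inequality, the right side is at most $\frac12\log d+\frac1p\log\mathbb E|g|^p=\frac12\log d+o(1)$. Hölder's inequality gives $N_q(G)\ge\|G\|_2^2/N_p(G)$. Also
$$\mathbb E\log\|G\|_2^2\ge-\log\mathbb E\|G\|_2^{-2}\ge\log(d-2).$$
So the left side is at least $\frac12\log d-o(1)$. ∎

## 4. Proof of Theorem B

Here $\mathbb K=\mathbb C$. In both cases of the theorem we prove
$$\log N_q(a)\le m(a)-m(u_d)\le\log N_p(a)\qquad(a\ne0).\tag{5}$$
Given (5), apply Lemma 1 with $Z=\Psi=(\varepsilon_1,\dots,\varepsilon_d)$. The upper and lower bounds coincide, and give $c(\ell_p^d)=\sqrt d\,e^{-m(u_d)}=d/M_d$.

### 4.1. The case $p=\infty$

The right inequality of (5) follows from the monotonicity of $m$. The left one says that on the simplex $\{a_j\ge0,\ \sum a_j=1\}$, the function $m$ is smallest at the barycentre.

We first show that
$$m(x,y,z)\ge m\Big(\frac{x+y}2,\frac{x+y}2,z\Big)\qquad(x>y\ge0,\ z\ge0).\tag{6}$$
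By continuity assume $y,z>0$. By (1), $m(x,y,z)=\mathbb E\log\max(x,|y+z\varepsilon|)$. Hence $m$ is $C^1$ on $(0,\infty)^3$, with
$$\partial_xm=\frac{\mathbb P(|y+z\varepsilon|<x)}x,\qquad\partial_ym=\frac{\mathbb P(|x+z\varepsilon|<y)}y.$$

Suppose $x,y,z$ are the sides of a nondegenerate triangle, with angles $\theta_x>\theta_y$ opposite $x$ and $y$. The two probabilities are then $\theta_x/\pi$ and $\theta_y/\pi$. (This is the differential form of the Cassaigne–Maillot formula.) By the law of sines, and because $\theta/\sin\theta$ increases on $(0,\pi)$, we get $\partial_xm\ge\partial_ym$.

If there is no such triangle, then $x>y$ forces $y\le|x-z|$, so $\partial_ym=0\le\partial_xm$. Thus $\partial_xm\ge\partial_ym$ whenever $x>y$. Integrating along $(x-t,y+t,z)$ proves (6).

By rotation invariance, $m(a)=\mathbb E\,m\big(a_1,a_2,|\sum_{j\ge3}a_j\varepsilon_j|\big)$. So averaging two coordinates never increases $m$. Among the minimizers of $m$ on the simplex, one of least Euclidean norm must therefore have all coordinates equal. This proves case 1.

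### 4.2. A quadratic estimate

For $\|a\|_2=1$ put $\Delta(a)=\sum_j(|a_j|^2-1/d)^2$.

**Lemma 4.** There is an absolute constant $C_0$ such that
$$|m(a)-m(u_d)|\le C_0\Delta(a)$$
whenever $a\in\mathbb C^d$, $\|a\|_2=1$ and $\|a\|_\infty\le1/4$.

*Proof.* We use the classical Bessel representation of $m$; compare [RTV]. Frullani's formula gives
$$\log y=\int_0^\infty\big(J_0(t)-J_0(yt)\big)\frac{dt}t.$$
Comparing $J_0$ with $1_{[0,1]}$ shows that the integral of the absolute value is at most $C+|\log y|$. So Fubini's theorem applies with $y=|S_a|$. By rotation invariance, $\mathbb EJ_0(t|S_a|)=\prod_jJ_0(t|a_j|)$.

Put $f(s)=J_0(\sqrt s)$ and $\Pi_s(y)=\prod_jf(y_js)$. With $b=(|a_j|^2)_j$ and $b^0=(1/d,\dots,1/d)$, we obtain
$$m(a)-m(u_d)=\frac12\int_0^\infty\big(\Pi_s(b^0)-\Pi_s(b)\big)\frac{ds}s.\tag{7}$$

Both $b$ and $b^0$ lie in the convex, permutation-invariant set
$$\Omega=\Big\{y\in[0,1/16]^d:\sum_j y_j=1\Big\}.$$
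The functions $f'(s)=-J_1(\sqrt s)/(2\sqrt s)$ and $f''(s)=J_2(\sqrt s)/(4s)$ are bounded in modulus by $1$. Apply (3) to the undifferentiated factors, whose weights sum to at least $7/8$. It follows that every second partial derivative of $\Pi_s$ is bounded in modulus on $\Omega$ by
$$w(s)=s^2(1+\delta s/16)^{-7/2}.$$

If $y'$ is obtained from $y$ by exchanging coordinates $i$ and $j$, then $\partial_j\Pi_s(y)=\partial_i\Pi_s(y')$. Therefore
$$|(\partial_i-\partial_j)\Pi_s(y)|\le2w(s)|y_i-y_j|\qquad(y\in\Omega).$$
With $b^t=b^0+t(b-b^0)$ for $0\le t\le1$, this gives
$$\Big|\frac{\mathrm d}{\mathrm dt}\Pi_s(b^t)\Big|=\Big|\frac1{2d}\sum_{i,j}(b_i-b_j)(\partial_i-\partial_j)\Pi_s(b^t)\Big|\le\frac{t\,w(s)}d\sum_{i,j}(b_i-b_j)^2=2t\,w(s)\Delta(a).$$
So $|\Pi_s(b)-\Pi_s(b^0)|\le w(s)\Delta(a)$. Since $w(s)/s$ is integrable, (7) proves the lemma. ∎

For $d\ge16$, apply Lemma 4 in $\mathbb C^{d'}$ to $u_d$ padded with zeros, and let $d'\to\infty$. By (4), $|m(u_d)+\gamma/2|\le C_0/d$. This recovers the known estimate $d/M_d=e^{\gamma/2}\sqrt d+O(d^{-1/2})$; see [RTV]. So the last assertion of Theorem B follows from the exact formula.

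### 4.3. The case $D\ge D_0$

Suppose there is no $D_0$ such that (5) holds whenever $D\ge D_0$. Then there is a sequence of triples $(d,p,a)$ violating (5), with $\|a\|_2=1$ and $D\to\infty$.

We may assume $2<p\le4$. Indeed, decreasing $p$ to $4$ strengthens (5), and $d^{1/4}\ge\sqrt D$. Passing to a subsequence, we may also assume that the same side of (5) always fails. Put $s=q$ if it is the left side, and $s=p$ if it is the right side. Since $N_q(a)\le1\le N_p(a)$,
$$|\log N_s(a)|<|m(a)-m(u_d)|.\tag{8}$$
By (4), alternative (II) of Lemma 3 would imply (5) eventually. So along a subsequence $\|a\|_\infty\to0$ and $m(a)\to\ell$. By (8), $N_s(a)\to1$.

Fix $0<\beta\le1/16$ with $16\beta C_0\le1$. Put
$$\alpha=s/2\in[2/3,2],\qquad t_j=d|a_j|^2,\qquad T=\beta d.$$
Eventually $T>1$ and $t_j\le T$ for all $j$. Let $F(t)=|t^\alpha-1-\alpha(t-1)|$. The expression inside the modulus has constant sign. By Taylor's formula,
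$$\frac{F(t)}{(t-1)^2}=\alpha|\alpha-1|\int_0^1(1-v)\big(1+v(t-1)\big)^{\alpha-2}\,dv,$$
which is nonincreasing in $t\ge0$. Since $\sum_jt_j=d$ and $N_s(a)^s=\frac1d\sum_jt_j^\alpha$, we get
$$|N_s(a)^s-1|=\frac1d\sum_jF(t_j)\ge\frac{F(T)}{T^2}\,d\,\Delta(a)=\frac{F(T)}T\cdot\frac{\Delta(a)}\beta.$$

Now $F(T)/T=|T^{\alpha-1}-\alpha+(\alpha-1)/T|$. If $s=p$, then $T^{\alpha-1}=\beta^{\alpha-1}D^p\to\infty$. If $s=q$, then $T^{\alpha-1}=\beta^{\alpha-1}D^{-q}\to0$. In either case $F(T)/T\ge1/2$ eventually.

Since $s\le4$ and $N_s(a)\to1$, we conclude that eventually
$$|\log N_s(a)|\ge\tfrac18|N_s(a)^s-1|\ge\frac{\Delta(a)}{16\beta}\ge C_0\Delta(a).$$
Together with Lemma 4, this contradicts (8). Theorem B is proved. ∎

## 5. Proof of Theorem C

Throughout this section $1\le p\le2$.

### 5.1. Upper bound

Let $\mathbb K=\mathbb C$, and put $\zeta_j=|g_j|^{2/q}\varepsilon_j$. We claim that
$$\mathbb E\log\Big|\sum_ja_j\zeta_j\Big|\ge\log\|a\|_q-\gamma/q.\tag{9}$$
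For $q=\infty$ this is $m(a)\ge\log\|a\|_\infty$.

For $2\le q<\infty$ and nonzero $y\in[0,\infty)^d$, with powers taken coordinatewise, we have
$$q\,m(y^{1/q})\ge2\,m(y^{1/2}).$$
Indeed, both sides change by $\log t$ when $y$ is replaced by $ty$, so we may assume $\max_j y_j=1$. Then $m(y^{1/q})\ge m(y^{1/2})\ge0$.

Take $y_j=|a_j|^q|g_j|^2$ and average. The right side becomes
$$2\,\mathbb E\log\Big|\sum_j|a_j|^{q/2}g_j\Big|=\log\|a\|_q^q-\gamma.$$
This proves (9). Also $\mathbb E|\zeta_j|^p=\Gamma(1+p/q)=\Gamma(p)$.

Over $\mathbb R$, use $2\operatorname{Re}\zeta_j$ instead of $\zeta_j$. The sum $\sum a_j\zeta_j$ is rotation invariant, and $\mathbb E\log|2\operatorname{Re}\varepsilon|=0$. So (9) remains true for real $a$, and the $p$th moment is multiplied by $\sigma_p^p$.

For either field, Lemma 1(a) and Jensen's inequality now give
$$c_n(\ell_p^d(\mathbb K))^{1/n}\le\sigma_pB_p\,d^{1/p}\qquad\text{for all }n,d.\tag{10}$$

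### 5.2. Lower bound

Let $\omega$ be uniform on $\{z\in\mathbb K:|z|=1\}$, and let $R$ have density $pt^{p-1}$ on $(0,1)$. For positive random variables $U,V$ with integrable logarithms, define
$$I(U,V)=\mathbb E\log|U+\omega RV|,$$
where all four variables are taken independent. In particular, $I(U,U)$ is computed with two independent copies of $U$.

**Lemma 5.** If $\mathbb EU^p<\infty$, then $I(U,U)\le\frac1p\log\mathbb EU^p-\log\sigma_p$.

The proof follows the usual scheme for weighted equilibrium problems. Its second step is the computation behind the Ullman distribution; see [ST].

*Proof.* Put $W=1$ over $\mathbb C$ and $W=|2\operatorname{Re}\varepsilon|$ over $\mathbb R$, so that $\mathbb EW^p=\sigma_p^p$.

*Step 1: the energy inequality*
$$I(U,U)+I(W,W)\le I(U,W)+I(W,U).\tag{11}$$
For $x,y>0$ we have
$$\mathbb E\log|x+\omega y|=\tfrac12\log(xy)+k(\log x-\log y),$$
where $k(t)=|t|/2$ over $\mathbb C$ and $k(t)=\frac12\log|2\sinh t|$ over $\mathbb R$.

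Let $\Lambda$ be $\log R$ multiplied by an independent random sign. It has a bounded density, a finite first moment, and the positive characteristic function $\chi(s)=p^2/(p^2+s^2)$. Put $K(t)=\mathbb Ek(t+\Lambda)$. The bound $\mathbb E|k(t+\Lambda)|\le C(1+|t|)$ justifies the uses of Fubini's theorem below. Since $k$ is even,
$$I(U,V)+I(V,U)=\mathbb E\log U+\mathbb E\log V-\frac1p+2\,\mathbb EK(\log U-\log V).\tag{12}$$

We claim that there is a positive measure $\nu$ with
$$K(t)-K(0)=\int_0^\infty(1-\cos ts)\,d\nu(s).\tag{13}$$
Over $\mathbb C$, the identity $|t|=\frac2\pi\int_0^\infty(1-\cos ts)s^{-2}\,ds$ gives (13) with $d\nu=\chi(s)\,ds/(\pi s^2)$.

Over $\mathbb R$, use the identity $\log(1+t^2/b^2)=2\int_0^\infty(1-\cos ts)e^{-bs}\,ds/s$ for $b>0$. It gives
$$\mathbb E\log\big(b^2+(t+\Lambda)^2\big)-\mathbb E\log(b^2+\Lambda^2)=2\int_0^\infty(1-\cos ts)\chi(s)e^{-bs}\frac{ds}s.$$
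By monotone convergence this also holds for $b=0$. The product formula $\sinh t=t\prod_{j\ge1}(1+t^2/(\pi j)^2)$ then gives (13) with $d\nu=\chi(s)\coth(\pi s/2)\,ds/(2s)$.

By (12) and (13), the right side of (11) minus the left side equals
$$\int_0^\infty\big|\mathbb EU^{is}-\mathbb EW^{is}\big|^2\,d\nu(s)\ge0.$$

*Step 2: the potential of $W$.* Put $\Phi(x)=\mathbb E\log|x+\omega W|$ for $x>0$. Over $\mathbb C$ this is $\log^+x$. Over $\mathbb R$ it equals $\mathbb E\log|\varepsilon^2+x\varepsilon+1|$, which by (1) is $0$ for $x\le2$ and $\operatorname{arccosh}(x/2)$ for $x\ge2$. In both cases $\Phi\ge0$, and $\Phi(x)=0$ for $x\le\max W$.

We have $I(x,W)=-1/p+\mathbb E\Phi(x/R)$ and $I(W,x)=\mathbb E\Phi(Rx)$. In particular $I(W,W)=0$. Substituting $t\mapsto1/t$ in the integral for $\mathbb E\Phi(Rx)$ gives
$$\begin{aligned}I(x,W)+I(W,x)+\frac1p&=\int_0^1\Phi(x/t)\,pt^{p-1}dt+\int_1^\infty\Phi(x/t)\,pt^{-p-1}dt\\&\le\int_0^\infty\Phi(x/t)\,pt^{p-1}dt=C_1x^p,\end{aligned}$$
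where $C_1$ is finite and independent of $x$.

Equality holds for $x\le\max W$, since then $\Phi(x/t)=0$ for $t\ge1$. Averaging this equality over the law of $W$ gives $C_1=1/(p\sigma_p^p)$. By (11),
$$I(U,U)\le\frac1p\Big(\frac{\mathbb EU^p}{\sigma_p^p}-1\Big).$$
Since $I(tU,tU)=I(U,U)+\log t$, rescaling to $\mathbb EU^p=\sigma_p^p$ proves the lemma. ∎

Let $i,j$ be uniform on $\{1,\dots,d\}$, independent of each other and of $\omega$ and $R$. Consider the random functional
$$\Psi(x)=x_i+\omega Rx_j.$$
Lemma 5 with $U=|x_i|$ gives
$$\mathbb E\log|\Psi(x)|\le\log\|x\|_p-\log(\sigma_pd^{1/p}).$$
This also holds when $x$ has a zero coordinate, because the left side is then $-\infty$. Separating the cases $i\ne j$ and $i=j$,
$$\mathbb E\log\|\Psi\|_q=\Big(1-\frac1d\Big)\log A_p+\frac\tau d,\qquad\tau=\mathbb E\log|1+\omega R|\in\mathbb R.$$
Lemma 1(b) yields
$$c(\ell_p^d(\mathbb K))\ge\sigma_pA_p^{1-1/d}e^{\tau/d}d^{1/p}.\tag{14}$$

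For $\mathbb K=\mathbb R$ and $p=1$, we have $\sigma_1=4/\pi$ and $\tau=\frac12\int_0^2\log t\,dt=\log2-1$. Then (10) and (14) give
$$\frac4\pi d\ge c(\ell_1^d(\mathbb R))\ge\frac4\pi(d+\log2-1)\ge\frac4\pi d-\frac25.$$

### 5.3. Existence of the limit

Let $X,Y$ be finite dimensional. Let $P$ and $Q$ be products of $n_1$ and $n_2$ functionals on $X$ and $Y$ respectively, and put $n=n_1+n_2$. The norm of $P(x)Q(y)$ on $X\oplus_pY$ is
$$\|P\|\,\|Q\|\,(n_1/n)^{n_1/p}(n_2/n)^{n_2/p}.$$
Choose $P$ and $Q$ extremal, and let $n\to\infty$ with $n_1/n\to\theta\in(0,1)$. Then
$$c(X\oplus_pY)^p\ge\Big(\frac{c(X)^p}\theta\Big)^\theta\Big(\frac{c(Y)^p}{1-\theta}\Big)^{1-\theta}.$$
For $\theta=c(X)^p/(c(X)^p+c(Y)^p)$, the right side is $c(X)^p+c(Y)^p$.

So $d\mapsto c(\ell_p^d)^p$ is superadditive, and $\kappa_p$ exists by Fekete's lemma. The bounds on $\kappa_p$ follow from (10) and (14).

### 5.4. The ratio of the bounds

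Put $\rho=p-1=p/q$ and
$$H(\rho)=\sum_{j\ge1}\Big(\frac1j-\frac1{j+\rho}\Big)=\gamma+\frac{\Gamma'(1+\rho)}{\Gamma(1+\rho)}.$$
Expanding the logarithm in the definition of $A_p$ gives $q\log A_p=H(\rho)-H(\rho/2)$. Also $q\log B_p=\int_0^1H(\rho t)\,dt$. Thus $q\log(B_p/A_p)$ tends to $0$ as $\rho\to0$, and its derivative in $\rho$ is
$$\int_0^1tH'(\rho t)\,dt+\tfrac12H'(\rho/2)-H'(\rho).$$
This is positive because $H'$ is decreasing. Since $1/q$ also increases with $p$, so does $B_p/A_p$. Finally, $A_2=2/\sqrt e$ and $B_2=e^{\gamma/2}$. Theorem C is proved. ∎

## 6. Proof of Theorem D

**Lower bound.** Put $k=\min(n,d)$. For $1\le l\le k$, write $n=n_1+\dots+n_l$ with $1\le n_i\le\lceil n/l\rceil\le2n/l$. Then
$$\sup_{\|x\|_r\le1}\prod_{i\le l}|x_i|^{n_i}=\prod_{i\le l}(n_i/n)^{n_i/r}\le(2/l)^{n/r}.\tag{15}$$
For $p\le2$, taking $l=k$ proves the bound.

For $p\ge2$, let $l$ be a power of two in $(k/2,k]$. On the first $l$ coordinates, use the rows of an orthogonal matrix with entries $\pm l^{-1/2}$, with multiplicities $n_i$. Each row has $\ell_q$ norm $l^{1/2-1/p}$, and $\|x\|_2\le l^{1/2-1/p}\|x\|_p$ on $\mathbb K^l$. So (15) gives $c_n^{1/n}\ge\sqrt{l/2}\ge\frac12\sqrt k$.

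**Complex upper bound in terms of $d$.** For $p\le2$, use (10) and $B_p\le e^{\gamma/2}<\sqrt e$.

For $p\ge2$, we use the sharp Khinchin inequality for the geometric mean,
$$m(a)\ge\log\big(\|a\|_2/\sqrt2\big).$$
It is due to König [K], and its proof was completed by Rapaport, Tkocz and Wu [RTW]. Together with (2) and Lemma 1(a), applied with $Z=(\varepsilon_1,\dots,\varepsilon_d)$, it gives $c_n^{1/n}\le\sqrt{2d}$.

**Complex upper bound in terms of $n$.** Let $\psi_1,\dots,\psi_n$ have norm one, and choose unit vectors $x^j$ with $\psi_j(x^j)=1$. As in Lemma 1(a), it suffices to find a bounded random vector $Z$ such that
$$\mathbb E\log|\psi_j(Z)|\ge0\quad(1\le j\le n),\qquad\mathbb E\log\|Z\|_p\le\log(\sqrt e\,n^{1/r}).$$
For $p\le2$, take $Z=\sum_j\varepsilon_jx^j$. The first condition follows from (1). The second follows from $\mathbb E\|Z\|_p^p\le\sum_i(\sum_j|x_i^j|^2)^{p/2}\le n$.

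For $p\ge2$, we adapt Fournier's version of the Rudin–Shapiro recursion [F]. All operations on vectors below are coordinatewise. Put
$$y=\Big(\sum_j|x^j|^2\Big)^{1/2},\qquad v_j=x^j/y,$$
with $0/0=0$. Then $\sum_j|v_j|^2\le1$. The triangle inequality in $\ell_{p/2}$ gives $\|y\|_p\le\sqrt n$. Define $P_0=0$, $Q_0=y$, and
$$P_j=P_{j-1}+\varepsilon_jv_jQ_{j-1},\qquad Q_j=Q_{j-1}-\overline{\varepsilon_jv_j}\,P_{j-1}.$$
The cross terms cancel, so
$$|P_j|^2+|Q_j|^2=(1+|v_j|^2)\big(|P_{j-1}|^2+|Q_{j-1}|^2\big).$$
Hence $|P_n|\le\sqrt e\,y$ and $\|P_n\|_p\le\sqrt{en}$.

The variable $\varepsilon_j$ is independent of $(P_{j-1},Q_{j-1})$. So by (1), for every fixed linear functional $\psi$, both $\mathbb E\log|\psi(P_j)|$ and $\mathbb E\log|\psi(Q_j)|$ are nondecreasing in $j$. Using this for $\psi_j$ and for $x\mapsto\psi_j(v_jx)$, and using (1) once more for the middle inequality, we obtain
$$\mathbb E\log|\psi_j(P_n)|\ge\mathbb E\log|\psi_j(P_j)|\ge\mathbb E\log|\psi_j(v_jQ_{j-1})|\ge\log|\psi_j(v_jy)|=0.$$
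Thus $Z=P_n$ has the required properties.

**Real upper bound.** We use a standard complexification argument. Let $P$ be a real $n$-homogeneous polynomial and let $z\in\mathbb C^d$. The $n$th Fourier coefficient of $t\mapsto P(\operatorname{Re}(e^{it}z))$ is $2^{-n}P(z)$. Since $\|\operatorname{Re}(e^{it}z)\|_p\le\|z\|_p$, the complex norm of $P$ is at most $2^n$ times its real norm. A real functional has the same norm over both fields. Hence $c_n(\ell_p^d(\mathbb R))\le2^nc_n(\ell_p^d(\mathbb C))$. ∎
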